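\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[headings]{fullpage}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\ee{\nopagebreak\mbox{\ }\hfill$\diamondsuit$}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\TT}{{\mathcal T}}

\begin{document}

\title[Temperley--Lieb subproduct systems]{An elementary approach to the Toeplitz algebras of Temperley--Lieb subproduct systems}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Habbestad and Neshveyev proved that the Toeplitz algebra of a Temperley--Lieb subproduct system is $KK$-equivalent to $\C$, equivariantly for its quantum symmetry group. Their proof depends on monoidal equivalence and the Baum--Connes conjecture for quantum groups. We give a short proof by one explicit path of unitaries, built from a Koszul complex and a Poisson kernel. It covers all Temperley--Lieb polynomials at once and uses only formal properties of equivariant $KK$-theory. A separate short argument recovers the presentation of the Toeplitz algebra, its nuclearity and the description of its gauge-invariant part.
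\end{abstract}

\maketitle

\section*{Introduction}

A homogeneous ideal in $\C\langle X_1,\dots,X_m\rangle$ determines a subproduct system~\cite{SS,BM}, a Fock space, and a Toeplitz algebra generated by the creation operators on that space. For the zero ideal the Toeplitz algebra is $KK$-equivalent to $\C$, as Pimsner's rotation homotopy~\cite{Pi} shows in a few lines. For general ideals this is false~\cite{AGG}. We consider the ideals generated by a Temperley--Lieb polynomial, that is, by $P=\sum^m_{i,j=1}a_{ij}X_iX_j$ with $m\ge2$ and $A\bar A$ unitary, where $A=(a_{ij})_{i,j}$.

For $A\bar A=\pm1$, Habbestad and Neshveyev proved that the unital embedding of $\C$ into the Toeplitz algebra $\TT_P$ is a $KK^{O_P^+}$-equivalence, where $O^+_P$ is the free orthogonal quantum group fixing~$P$ \cite[Theorem~5.1]{HN1}. They identify the quotient of $\TT_P$ by the compacts with a linking algebra, and they transport both $\TT_P$ and the equivariant $KK$-category along a monoidal equivalence with $SU_{\pm q}(2)$. Voigt's theorem on the Baum--Connes conjecture~\cite{Vo}, the Green--Julg theorem and the Universal Coefficient Theorem then reduce the problem to computing the $K$-theory of a crossed product. In \cite[Theorem~3.1]{HN2} they treat all Temperley--Lieb polynomials and a larger quantum group $\tilde O^+_P$ by the same method, after extending Voigt's theorem to $U_q(2)$.

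The other proof known to us is the earlier one of Arici and Kaad \cite[Theorem~6.1]{AK}, which concerns the polynomials $\sum_i(-1)^iX_iX_{m-i+1}$ and the group $SU(2)$. They construct an inverse of the embedding and a homotopy of quasi-homomorphisms, starting from detailed formulas for the fusion rules. Their inverse is adapted to all $P$ in \cite[Section~4]{HN2}, where the Baum--Connes argument is used to avoid their lengthy homotopy.

We prove the theorem in the generality of~\cite{HN2} with none of these tools. The inverse is that of \cite{AK,HN2}, and the plan of looking for a homotopy on the tensor product of the Fock space with $\TT_P$ is that of \cite{Pi,AK}. What is new is the homotopy. The algebra $\C\langle X_1,\dots,X_m\rangle/\langle P\rangle$ has a well-known Koszul bimodule complex of length two. We multiply the generators acting on one side by $t\in[0,1)$ and normalize the differentials by M\"obius-type factors. One differential then becomes Popescu's characteristic function of the row contraction $(tS_1,\dots,tS_m)$, whose cokernel is a copy of $\TT_P$ embedded by the Poisson kernel~\cite{Po}. As $t\to1$, all these maps asymptotically commute with $\TT_P$, and this proves the theorem. Every operator involved is an intertwiner by construction, so no information about the quantum group is needed.

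\smallskip

Section~\ref{sec:TL} contains the two facts about the Fock space that we use: Wenzl's recursion and a commutator estimate. Both are proved from scratch.

Section~\ref{sec:gauge} gives a joint proof of the other two theorems of~\cite{HN1}, on the relations in $\TT_P$ and on its gauge-invariant part, and of nuclearity. The connection between normally ordered monomials and inductive systems of matrix algebras used there goes back to Andersson~\cite{An}; normal ordering is also exploited in~\cite{BGN}.

Section~\ref{sec:K} proves the $KK$-equivalence. It does not depend on Section~\ref{sec:gauge}. Apart from standard facts on Hilbert modules and Kasparov cycles, the only result it quotes is Hardy's inequality.

\bigskip

\section{Temperley--Lieb subproduct systems}\label{sec:TL}

Let $H=\C^m$, $m\ge2$, with standard basis $(\xi_i)_i$. Fix a matrix $A$ such that $A\bar A$ is unitary, and regard $P$ as the vector $\sum_{i,j}a_{ij}\xi_i\otimes\xi_j$, or as an operator $\C\to H\otimes H$. Then
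\begin{equation}\label{eq:u}
u=(P^*\otimes1)(1\otimes P)\in B(H)
\end{equation}
is unitary, its matrix being the transpose of $\bar AA$. As $|\det A|=1$, we have $\|P\|^2=\Tr A^*A\ge m\ge2$. Thus $\|P\|^2=q+q^{-1}$ for some $q\in(0,1]$. We write $[n]=q^{n-1}+q^{n-3}+\dots+q^{1-n}\ge n$ and
$$
g(n)=\frac{[n+2]}{[n+1]}\qquad(n\ge0).
$$
Then $g(0)=[2]$ and $g(n)=[2]-g(n-1)^{-1}$. By induction, and by the identity $[n+1]^2-[n][n+2]=1$,
\begin{equation}\label{eq:g}
\frac{n+2}{n+1}\le g(n)\le[2]\quad(n\ge0),\qquad 0<g(n-1)-g(n)\le\frac1{n(n+1)}\quad(n\ge1).
\end{equation}

Let $H_n\subset H^{\otimes n}$ consist of the vectors orthogonal to $H^{\otimes k}\otimes P\otimes H^{\otimes(n-k-2)}$ for all $0\le k\le n-2$, and let $f_n$ be the projection onto $H_n$. The Fock space is $\F=\bigoplus_{n\ge0}H_n$. We denote its vacuum vector by $\Omega\in H_0=\C$ and the projection $\F\to H_n$ by $e_n$. The Toeplitz algebra $\TT=\TT_P$ is the unital C$^*$-algebra generated by the operators $S_i\zeta=f_{n+1}(\xi_i\otimes\zeta)$, $\zeta\in H_n$.

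Define the multiplication maps $L\colon H\otimes\F\to\F$ and $R\colon\F\otimes H\to\F$ by
$$
L(\xi\otimes\zeta)=f_{n+1}(\xi\otimes\zeta),\qquad R(\zeta\otimes\xi)=f_{n+1}(\zeta\otimes\xi)\qquad(\xi\in H,\ \zeta\in H_n).
$$
Their adjoints vanish on $H_0$ and are the inclusion maps on $H_n$ for $n\ge1$. Hence
$$
RR^*=LL^*=\sum_iS_iS_i^*=1-e_0.
$$
Since $\Omega$ is cyclic, $\TT$ contains $\K(\F)$. In particular it contains the algebra $c$ of convergent sequences, acting by $f\mapsto\sum_nf(n)e_n$, and $g$ is an invertible element of $c$. Finally, put
$$
\lambda=(1\otimes L)(P\otimes1)\colon\F\to H\otimes\F,\qquad
\rho=(R\otimes1)(1\otimes P)\colon\F\to\F\otimes H.
$$
The following is a form of Wenzl's recursion~\cite{We}.

\begin{lemma}\label{lem:Wenzl}
We have $\rho^*\rho=\lambda^*\lambda=g$, \ $R^*R+\rho g^{-1}\rho^*=1$ and $L^*L+\lambda g^{-1}\lambda^*=1$.
\end{lemma}

\begin{proof}
On $H_0\otimes H=H_1$ we have $R^*R=1$ and $\rho^*=0$. For $n\ge1$, the operator $\rho^*$ acts on $H_n\otimes H$ as $1\otimes P^*$, so its kernel there is $H_{n+1}$. Therefore $H_n\otimes H=H_{n+1}\oplus\rho H_{n-1}$.

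Clearly $\rho^*\rho=g(0)$ on $H_0$. If $\rho^*\rho=g(n-1)$ on $H_{n-1}$, then the above decomposition gives $R^*R=1-g(n-1)^{-1}\rho\rho^*$ on $H_n\otimes H$. For $\zeta\in H_n$ we have $(\rho^*\otimes1)(\zeta\otimes P)=(1\otimes u)\zeta$, and so
$$
\|\rho\zeta\|^2=\|(R\otimes1)(\zeta\otimes P)\|^2=[2]\,\|\zeta\|^2-g(n-1)^{-1}\|\zeta\|^2=g(n)\|\zeta\|^2.
$$
This proves the claims about $\rho$ by induction. The argument for $\lambda$ is the mirror image, with $u^*=(1\otimes P^*)(P\otimes1)$ in place of $u$.
\end{proof}

We let $\TT$ act on $\F\otimes H$ through the first factor. For an operator $Y$ between two spaces on which $\TT$ acts, we write $[x,Y]=xY-Yx$. Since $f_{n+1}(1\otimes f_n)=f_{n+1}=f_{n+1}(f_n\otimes1)$, we have
$$
[S_i,R]=0,\qquad[S_i,\rho]=0.
$$

\begin{lemma}\label{lem:comm}
For all $i$ and $n\ge1$, we have $\|[S_i^*,\rho]e_n\|\le1/n$.
\end{lemma}

\begin{proof}
Put $\kappa_i=S_i^*\rho-\rho S_i^*$. Using $S_i\rho=\rho S_i$ and $\rho^*\rho=g$, we get
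$$
\kappa_i^*\kappa_i=\rho^*S_iS_i^*\rho-gS_iS_i^*-S_iS_i^*g+S_igS_i^*.
$$
Hence $\sum_i\kappa_i^*\kappa_i$ acts on $H_n$ as the scalar $g(n)-2g(n)+g(n-1)$, and~\eqref{eq:g} applies.
\end{proof}

\bigskip

\section{Relations and the gauge-invariant subalgebra}\label{sec:gauge}

Let $\TT^{(0)}\subset\prod_nB(H_n)$ be the fixed point algebra of the gauge action $S_i\mapsto zS_i$ of $\T$. Consider the unital completely positive (ucp) maps
$$
\psi_{n,n+k}\colon B(H_n)\to B(H_{n+k}),\qquad \psi_{n,n+k}(x)=f_{n+k}(x\otimes1)f_{n+k}.
$$
Define $\phi\in c$ by $\phi(n)=[n]/[n+1]$, and put $\gamma(f)(n)=f(n+1)$ for $f\in c$.

\begin{theorem}[\cite{HN1,HN2}]\label{thm:relations}
The C$^*$-algebra $\TT$ has the following properties.
\begin{enumerate}
\item[(i)] It is the universal C$^*$-algebra generated by a unital copy of $c$ and $S_1,\dots,S_m$ subject to
\begin{gather*}
fS_i=S_i\gamma(f)\quad(f\in c),\qquad\sum_iS_iS_i^*=1-e_0,\qquad\sum_{i,j}a_{ij}S_iS_j=0,\\
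S_i^*S_j+\phi\sum_{k,l}a_{ik}\bar a_{jl}S_kS_l^*=\delta_{ij}1.
\end{gather*}
\item[(ii)] The algebra $\TT^{(0)}$ is the norm closure of the set of sequences
\begin{equation}\label{eq:seq}
(x_0,\dots,x_n,\psi_{n,n+1}(x_n),\psi_{n,n+2}(x_n),\dots),\qquad n\ge0,\quad x_k\in B(H_k).
\end{equation}
\item[(iii)] The algebra $\TT$, and hence its quotient $\OO_P=\TT/\K(\F)$, is nuclear.
\end{enumerate}
\end{theorem}

When $A\bar A=\pm1$ and $q<1$, the closure in (ii) is by definition the algebra of functions on the end compactification of the dual of $O_P^+$~\cite{VV}, so (ii) is \cite[Theorem~4.1]{HN1} in that case.

\begin{proof}
The first three relations are clear in $\TT$. As $g^{-1}=\gamma(\phi)$, the fourth is the $(i,j)$-entry of the identity $L^*L+\lambda g^{-1}\lambda^*=1$. Let $\tilde\TT$ be the universal algebra, with generators $s_i$, and let $\pi\colon\tilde\TT\to\TT$ be the quotient map. There is a gauge action on $\tilde\TT$ fixing $c$, and $\pi$ is equivariant. The first and the last relations allow us to move the elements of $c$ to the left and the $s_i^*$ to the right in any monomial. Hence $\tilde\TT^{(0)}$ is the closed span of the elements $fs_\alpha s_\beta^*$, where $f\in c$ and $\alpha,\beta$ are words of equal length.

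For $x\in B(H^{\otimes n})$ put $j_n(x)=\sum_{\alpha,\beta}x_{\alpha\beta}s_\alpha s_\beta^*$. This is a completely positive map whose image commutes with $c$, and $j_n(x)=j_n(f_nxf_n)$ by the third relation. Let $p_n=1-e_0-\dots-e_{n-1}$. The first two relations give $\sum_is_ip_ks_i^*=p_{k+1}$. It follows that $j_n(1)=p_n$ and
\begin{equation}\label{eq:j}
p_{n+k}j_n(x)=j_{n+k}(x\otimes1)=j_{n+k}(\psi_{n,n+k}(x))\qquad(x\in B(H_n),\ k\ge0).
\end{equation}
Now define ucp maps
$$
J_n\colon\bigoplus^n_{k=0}B(H_k)\to\tilde\TT^{(0)},\qquad J_n(x_0,\dots,x_n)=\sum_{k<n}e_kj_k(x_k)+j_n(x_n).
$$
By~\eqref{eq:j} their images increase with $n$. The union of the images is dense in $\tilde\TT^{(0)}$, again by~\eqref{eq:j}, because the projections $p_k$ span a dense subspace of $c$.

The operator $\pi j_k(x_k)$ acts on $H_k$ as $x_k$, so by~\eqref{eq:j} the operator $\pi J_n(x)$ is the sequence~\eqref{eq:seq}. This proves (ii). It also shows that $\|\pi J_n(x)\|\ge\|x\|\ge\|J_n(x)\|$, so $\pi$ is isometric on $\tilde\TT^{(0)}$. Averaging over $\T$ is faithful, hence $\pi$ is injective, which is (i).

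Finally, the ucp maps $y\mapsto\pi J_n(y_0,\dots,y_n)$ on $\TT^{(0)}$ factor through finite dimensional C$^*$-algebras and eventually fix each sequence~\eqref{eq:seq}. So $\TT^{(0)}$ is nuclear. A C$^*$-algebra with an action of a compact group is nuclear if the fixed point algebra is \cite[Theorem~4.5.2]{BO}, and we get (iii).
\end{proof}

\bigskip

\section{K-theory}\label{sec:K}

Let $G$ be a compact quantum group with a unitary representation $(v_{ij})_{i,j}$ on $H$ whose tensor square leaves the line $\C P$ invariant. Then $G$ is represented on every $H_n$. Conjugation by the resulting representation on $\F$ is an action on $\TT$, given by $S_j\mapsto\sum_iS_i\otimes v_{ij}$.

\begin{theorem}\label{thm:main}
For every Temperley--Lieb polynomial $P$ and every $G$ as above, the unital embedding $\iota\colon\C\to\TT_P$ is a $KK^G$-equivalence.
\end{theorem}

Taking $A\bar A=\pm1$ and $G=O_P^+$ we get \cite[Theorem~5.1]{HN1}, and taking $G=\tilde O^+_P$ we get \cite[Theorem~3.1]{HN2}.

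For the definition of $KK^G$ see~\cite{BS}. All our cycles are of the following simple kind. We have two countably generated equivariant Hilbert $B$-modules with equivariant left actions of $\TT$, and an equivariant adjointable operator $U$ from the even module to the odd one that is unitary and commutes with $\TT$ modulo compact operators. Its class is denoted by $[U]\in KK^G(\TT,B)$.

Let $\C_P$ be $\C$ with the representation of $G$ making $P\colon\C_P\to H\otimes H$ an intertwiner, and view $\rho$ as an intertwiner $\F\otimes\C_P\to\F\otimes H$. By Lemma~\ref{lem:Wenzl},
$$
V=\begin{pmatrix}R\\ g^{-1/2}\rho^*\end{pmatrix}\colon\F\otimes H\to\F\oplus(\F\otimes\C_P)
$$
is an equivariant isometry with cokernel $\C\Omega\oplus0$. By Lemma~\ref{lem:comm}, and since $g\in\C1+\K(\F)$, it commutes with the $S_i$ modulo compacts. Being unitary modulo compacts, it then does so with all of $\TT$. Put $\beta=-[V]\in KK^G(\TT,\C)$. As $\Omega$ is invariant, $\iota^*\beta=1$ in $KK^G(\C,\C)$. It remains to prove that
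\begin{equation}\label{eq:goal}
\iota_*[V]+1_\TT=0\quad\text{in}\quad KK^G(\TT,\TT).
\end{equation}

\smallskip

Consider the equivariant Hilbert $\TT$-modules
$$
E_0=\F\otimes\TT,\qquad E_1=\F\otimes H\otimes\TT,\qquad E_2=\F\otimes\C_P\otimes\TT.
$$
The left action of $\TT$ on them, the projections $e_n$ and the word ``degree'' always refer to the factor~$\F$. Since $\TT$ is unital, the $e_n$ are compact. On the Hilbert module $\TT$ itself we let $\TT$ act by left multiplication.

We write $R$ and $\rho$ for $R\otimes1$ and $\rho\otimes1$. The operators $L$ and $\lambda$ are a row and a column with entries in $\TT$, and we let them act on the factors to the right of $\F$:
$$
L(\zeta\otimes\xi_i\otimes y)=\zeta\otimes S_iy,\qquad\lambda(\zeta\otimes y)=\sum_{i,j}a_{ij}\,\zeta\otimes\xi_i\otimes S_jy.
$$
We also write $\Omega$ for the map $y\mapsto\Omega\otimes y$. In this way we get equivariant adjointable operators
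$$
\rho,\lambda\colon E_2\to E_1,\qquad R,L\colon E_1\to E_0,\qquad\Omega\colon\TT\to E_0.
$$
The operators $L$ and $\lambda$ commute with all of $\TT$ and preserve degree, while $R$ and $\rho$ commute with the $S_i$ and raise degree by one. Both $\rho^*\rho$ and $\lambda^*\lambda$ lie between $1$ and $[2]$. With $\rho^+=(\rho^*\rho)^{-1}\rho^*$ and $\lambda^+=(\lambda^*\lambda)^{-1}\lambda^*$, Lemma~\ref{lem:Wenzl} and the definitions give
\begin{equation}\label{eq:basic}
\begin{gathered}
RR^*+\Omega\Omega^*=1,\qquad R^*R+\rho\rho^+=1,\qquad L^*L+\lambda\lambda^+=1,\\
R^*\Omega=0,\qquad R\rho=0,\qquad L\lambda=0,\qquad R\lambda=L\rho.
\end{gathered}
\end{equation}

Put
$$
C=\rho^+\lambda,\qquad D=\lambda^+\rho.
$$
If we ignore $G$ and identify $E_2$ with $E_0$, then $\rho^*\lambda=L(1\otimes u\otimes1)R^*$ by~\eqref{eq:u}, so $\|\rho^*\lambda\|\le1$. Hence $C$ and $D$ are contractions on $E_2$. The first lowers degree by one, the second raises it by one, and by~\eqref{eq:g}
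\begin{equation}\label{eq:C}
\|e_nC\|\le\frac1{g(n)}\le\frac{n+1}{n+2}.
\end{equation}

For $0\le t\le1$ put $d_t=\rho+t\lambda$. By~\eqref{eq:basic} we have
\begin{equation}\label{eq:Koszul}
(R-tL)d_t=0,\qquad(1-tR^*L)d_t=(1-R^*R)d_t=\rho(1+tC).
\end{equation}
The maps $d_t$ and $R-tL$ are the differentials of the Koszul complex. To normalize them, let
$$
\Delta_t=(1-t^2L^*L)^{1/2}=\lambda\lambda^++(1-t^2)^{1/2}L^*L,\qquad\tilde\Delta_t=(1-t^2LL^*)^{1/2}.
$$
For $0\le t<1$ put $M_t=\tilde\Delta_t(1-tRL^*)^{-1}$ and
$$
W_t=\Delta_td_t(1+tD)^{-1},\qquad\Theta_t=M_t(R-tL)\Delta_t^{-1},\qquad K_t=M_t\Omega.
$$
These operators are equivariant and norm-continuous in $t$. Directly from the formulas,
\begin{equation}\label{eq:analytic}
[S_i,W_t]=0,\qquad[S_i,M_t]=0,\qquad[S_i,\Theta_t]=0.
\end{equation}
Our homotopy will be
\begin{equation}\label{eq:U}
U_t=\begin{pmatrix}\Theta_t&K_t\\ |W_t|^{-1}W_t^*&0\end{pmatrix}\colon E_1\oplus\TT\to E_0\oplus E_2,\qquad0\le t<1.
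\end{equation}
The next two lemmas show that $U_t$ is a well-defined unitary, and the two after them that it asymptotically commutes with $\TT$.

\begin{remark}
For $P=X_1X_2-X_2X_1$, the space $\F$ consists of holomorphic functions on the unit ball in $\C^2$. If we evaluate the coefficient algebra at the character $(S_1,S_2)\mapsto(1,0)$, then $\Theta_t$ becomes multiplication by the row
$$
\Big(\frac{z_1-t}{1-tz_1},\ \frac{\sqrt{1-t^2}\,z_2}{1-tz_1}\Big).
$$
This is an automorphism of the ball, and $(W_t,\Theta_t)$ is its Koszul complex. So the homotopy moves the origin to the boundary. \ee
\end{remark}

The first assertion of the following lemma is the usual relation between a characteristic function and a Poisson kernel~\cite[Section~4]{Po}. We include the computation.

\begin{lemma}\label{lem:exact}
The operator $(\Theta_t,K_t)\colon E_1\oplus\TT\to E_0$ is a coisometry. Its kernel is $W_tE_2\oplus0$.
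\end{lemma}

\begin{proof}
Write $Q=\tilde\Delta_t^{-2}$. Then $L\Delta_t^{-2}=QL$, \ $\Delta_t^{-2}=1+t^2L^*QL$ and $t^2QLL^*=Q-1$. Therefore
\begin{align*}
(R-tL)\Delta_t^{-2}(R-tL)^*+\Omega\Omega^*&=t^2RL^*QLR^*-tRL^*Q-tQLR^*+Q\\
&=(1-tRL^*)Q(1-tRL^*)^*.
\end{align*}
Multiplying by $M_t$ on the left and by $M_t^*$ on the right, we get $\Theta_t\Theta_t^*+K_tK_t^*=1$.

As $M_t$, $\Delta_t$ and $1+tD$ are invertible, the second claim says that the solutions of $(R-tL)\eta+\Omega y=0$ are the pairs $(\eta,y)\in d_tE_2\oplus0$. These pairs are solutions by~\eqref{eq:Koszul}. Conversely, take any solution. Since $\rho^+d_t=1+tC$ is invertible, after subtracting an element of $d_tE_2$ from $\eta$ we may assume that $\rho^+\eta=0$, that is, $R^*R\eta=\eta$. Applying $R^*$ to the equation gives $\eta=tR^*L\eta$. Hence $\eta=0$, and then $y=0$.
\end{proof}

\begin{lemma}\label{lem:W}
The operators $W_t$ and $(1+tC)(1+tD)^{-1}$ are bounded and bounded below, uniformly in $t\in[0,1)$. Moreover, $W_t\zeta\to\lambda\zeta$ as $t\to1$ for every $\zeta\in E_2$.
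\end{lemma}

\begin{proof}
We write $\asymp$ for two-sided estimates with constants independent of $t$ and $\zeta$. For $0\le t\le1$, identities~\eqref{eq:Koszul} give $d_t^*\Delta_t^2d_t=d_t^*(1-R^*R)d_t$, and then
$$
\|\Delta_td_t\zeta\|=\|\rho(1+tC)\zeta\|\asymp\|(1+tC)\zeta\|.
$$
On the other hand, $\Delta_1d_1=\lambda(1+D)$. Hence $\|(1+C)\zeta\|\asymp\|(1+D)\zeta\|$. Any contraction $X$ satisfies $(1-t)\|\zeta\|\le\|(1+tX)\zeta\|$, and therefore
$$
\|(1+tX)\zeta\|\le\|(1+X)\zeta\|+(1-t)\|\zeta\|\le3\|(1+tX)\zeta\|.
$$
Applying this to $C$ and $D$, we obtain $\|\Delta_td_t\zeta\|\asymp\|(1+tC)\zeta\|\asymp\|(1+tD)\zeta\|$, which is the first claim.

Next, $(W_t-\lambda)(1+tD)=\Delta_td_t-\lambda(1+tD)\to0$ in norm. As $W_t$ is uniformly bounded, also $(W_t-\lambda)(1+D)\to0$, and it suffices to show that $1+D$ has dense range. If $\zeta$ is homogeneous, the vectors $(-D)^k\zeta$, $k\ge0$, are congruent to $\zeta$ modulo this range. They have different degrees, so the average of the first $n$ of them has norm at most $n^{-1/2}\|\zeta\|$. Thus $\zeta$ lies in the closure of the range.
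\end{proof}

\begin{lemma}\label{lem:K}
The operators $[S_i,K_t]$ are compact and tend to zero in norm as $t\to1$.
\end{lemma}

\begin{proof}
Every adjointable operator $\TT\to E_0$ is compact, and its norm is the norm of its value at~$1$. Let $\eta=\Omega\otimes\xi_i\otimes1\in E_1$. By~\eqref{eq:analytic},
$$
(S_iK_t-tK_tS_i)(1)=M_t(\xi_i\otimes1-t\,\Omega\otimes S_i)=M_t(R-tL)\eta=\Theta_t\Delta_t\eta.
$$
Since $\Theta_tW_t=0$, this equals $\Theta_t(\Delta_t\eta-W_t\lambda^+\eta)$. Both vectors in the parentheses tend to $\lambda\lambda^+\eta$, the second by Lemma~\ref{lem:W}. As $\Theta_t$ and $K_t$ are contractions, the result follows.
\end{proof}

\begin{lemma}\label{lem:key}
The operators $[S_i^*,W_t]$ are compact and tend to zero in norm as $t\to1$.
\end{lemma}

\begin{proof}
Write $x=S_i^*$ and $\kappa=[x,\rho]$. Then $[x,d_t]=\kappa$ and $[x,D]=\lambda^+\kappa=\lambda^+\Delta_t\kappa$. Taking the commutator of $x$ with $W_t(1+tD)=\Delta_td_t$, we get
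$$
[x,W_t]=(1-tW_t\lambda^+)\Delta_t\kappa(1+tD)^{-1}.
$$
This is compact by Lemma~\ref{lem:comm}. Since $x$ commutes with $R^*L$, the commutator of $x$ with the second identity in~\eqref{eq:Koszul} gives $(1-tR^*L)\kappa=\kappa(1+tC)+t\rho[x,C]$. Therefore
\begin{equation}\label{eq:factor}
[x,W_t]=Z_t\cdot\big(\kappa+t\rho[x,C](1+tC)^{-1}\big)\cdot(1+tC)(1+tD)^{-1},
\end{equation}
where
$$
Z_t=(1-tW_t\lambda^+)Y_t,\qquad Y_t=\Delta_t(1-tR^*L)^{-1}.
$$
The last factor in~\eqref{eq:factor} is uniformly bounded by Lemma~\ref{lem:W}. Put $h=\sum_n(n+1)^{-1}e_n$. We will show that the middle factor is $h$ times a uniformly bounded operator, and that $\|Z_th\|\to0$.

The operator $\kappa$ preserves degree, so $\kappa=hB_1$ with $B_1$ bounded, by Lemma~\ref{lem:comm}. The operator $\rho[x,C]=\rho[x,g^{-1}]\rho^*\lambda$ lowers degree by one and by~\eqref{eq:g} has norm $O(n^{-2})$ in degree $n$, so it equals $hB_2h$ with $B_2$ bounded. The middle factor is thus $h\big(B_1+tB_2h(1+tC)^{-1}\big)$. The block $e_nh(1+tC)^{-1}e_k$ vanishes for $k<n$, and for $k\ge n$ its norm is at most
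$$
\frac{\|e_nC^{k-n}\|}{n+1}\le\frac1{k+1}
$$
by~\eqref{eq:C}. These bounds form the transpose of the Ces\`aro matrix, which has norm $2$ on $\ell^2$ by Hardy's inequality \cite[Theorem~326]{HLP}. Representing the coefficient algebra faithfully on a Hilbert space, we conclude that $\|h(1+tC)^{-1}\|\le2$.

To estimate $Z_t$, put $X_t=tR^*L$. This operator lowers degree by one, so $Y_te_n=\sum_{k=0}^n\Delta_tX_t^ke_n$, and the summands have mutually orthogonal ranges. As $\Delta_t^2\le1-X_t^*X_t$, we get a telescoping sum
$$
e_nY_t^*Y_te_n\le\sum_{k=0}^ne_nX_t^{*k}(1-X_t^*X_t)X_t^ke_n\le e_n.
$$
Hence $\|Z_te_n\|$ is bounded uniformly in $t$ and $n$. For fixed $n$, the operator $Y_te_n$ converges in norm to $\lambda\lambda^+\sum_{k=0}^nX_1^ke_n$, which is $\lambda$ times a compact operator. By Lemma~\ref{lem:W}, the operators $1-tW_t\lambda^+$ are uniformly bounded and $(1-tW_t\lambda^+)\lambda=\lambda-tW_t\to0$ pointwise. It follows that $\|Z_te_n\|\to0$. By dominated convergence,
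$$
\|Z_th\|^2=\|Z_th^2Z_t^*\|\le\sum_{n=0}^\infty\frac{\|Z_te_n\|^2}{(n+1)^2}\to0,
$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:W}, the spectra of the operators $W_t^*W_t$ lie in a fixed compact subset of $(0,\infty)$. So $W_t|W_t|^{-1}$ is an isometry with range $W_tE_2$, and by Lemma~\ref{lem:exact} formula~\eqref{eq:U} defines a norm-continuous path of equivariant unitaries.

Call a norm-continuous family of operators indexed by $[0,1)$ negligible if it consists of compact operators and tends to zero in norm as $t\to1$. By~\eqref{eq:analytic} and Lemma~\ref{lem:key}, the commutators of $S_i$ with $W_t$ and $W_t^*$ are negligible. By polynomial approximation, so is $[S_i,|W_t|^{-1}]$. Together with~\eqref{eq:analytic} and Lemma~\ref{lem:K}, this shows that $[S_i,U_t]$ is negligible. Since $U_t$ is unitary, the elements $x\in\TT$ with $[x,U_t]$ negligible form a unital C$^*$-subalgebra, which must then be all of $\TT$.

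Consequently $(U_t)_t$, viewed as an operator
$$
C_0([0,1),E_1\oplus\TT)\to C_0([0,1),E_0\oplus E_2)
$$
between Hilbert $C([0,1],\TT)$-modules, is a homotopy from $U_0$ to the zero cycle. Now
$$
U_0=\begin{pmatrix}R&\Omega\\ g^{-1/2}\rho^*&0\end{pmatrix}.
$$
Deleting the compact equivariant entry $\Omega$ does not change the class. It leaves the direct sum of $V\otimes1$ and the cycle $\TT\to0$, which represent $\iota_*[V]$ and $1_\TT$. This proves~\eqref{eq:goal}, so $\beta$ is inverse to~$\iota$ in $KK^G$.
\end{proof}

\bigskip

\end{document}
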